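\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}

\title{Chromatic number of locally 3-colorable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(m,k,n)$ be the largest chromatic number of an $n$-vertex graph in which any $m$ vertices
span a $k$-colorable subgraph. The problem of estimating this function goes back to Erd\H{o}s.
When $k=3$ and $m$ is a large constant, a classical argument bounds it by roughly $n^{1/2}$, while
random graphs give a lower bound of roughly $n^{2/5}$. We show that $1/2$ is not the correct
exponent: for every $\epsilon>0$ there is an $m$ such that $f(m,3,n)=O(n^{4/9+\epsilon})$.
This also improves the exponent in the classical upper bound for every $k>3$.
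\end{abstract}

\section{Introduction}
Call a graph {\em $(m,k)$-colorable} if every set of at most $m$ of its vertices induces a
$k$-colorable subgraph, and let $f(m,k,n)$ be the maximum chromatic number of an $(m,k)$-colorable
graph on $n$ vertices. It is well known that the chromatic number is not determined by small
subgraphs, and $f(m,k,n)$ measures how large the discrepancy can be. Erd\H{o}s \cite{Er} introduced
this function in 1962. Related local conditions have been studied for balls of given radius
\cite{KST} and for independent sets in small subgraphs \cite{BS}. In this note $m$ is a large
constant and $n$ tends to infinity.

For $k=2$ the condition says that there are no short odd cycles, and then the chromatic number is
$O(n^{\epsilon})$, where $\epsilon\to 0$ as $m\to\infty$ (see \cite{EFRS, MS}). The first case in
which the limiting exponent is unknown is $k=3$. Here Erd\H{o}s \cite{Er} proved a lower bound with
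exponent $1/3$, and Krivelevich \cite{Kr} improved it using estimates on the number of edges in
color-critical graphs. Kostochka and Yancey \cite{KY} showed that a $4$-critical graph on $v$
vertices has at least $(5v-2)/3$ edges. It follows that the random graph $G(n,n^{-3/5})$ typically
becomes $(m,3)$-colorable after deleting $o(n)$ vertices, and so for every fixed $m$
\begin{equation}
\label{lower}
f(m,3,n)=\Omega\big(n^{2/5}/\log n\big).
\end{equation}

The best upper bound that we are aware of comes from the argument of Wigderson \cite{W}. In a
locally $k$-colorable graph every neighborhood is locally $(k-1)$-colorable, and induction from the
case $k=2$ gives
\begin{equation}
\label{classical}
f(m,k,n)=O\big(n^{1-\frac{1}{k-1}+\epsilon}\big)
\end{equation}
for $m$ large in terms of $k$ and $\epsilon$. For $k=3$ this uses only the absence of short odd
wheels. One cannot pass the exponent $1/2$ by excluding subgraphs which contain a triangle, since
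there are triangle-free graphs with chromatic number $n^{1/2-o(1)}$ (see \cite{Kim}). Algorithms
which color $3$-colorable graphs with fewer colors, starting with those of Blum \cite{Bl}, rely on
the existence of a coloring of the whole graph. Indeed, Blum's exponent $3/8$ is already smaller
than the one in (\ref{lower}). Our main result shows that the exponent $1/2$ can nevertheless be
improved under the local hypothesis alone. As usual, $\alpha(G)$ denotes the independence number
of $G$.

\begin{theo}
\label{three}
For every $\epsilon>0$ there are constants $m$ and $C$ such that every $(m,3)$-colorable graph $G$
has at most $C\alpha(G)^{9/5+\epsilon}$ vertices. Moreover,
$$f(m,3,n)=O\big(n^{4/9+\epsilon}\big).$$
\end{theo}
In the language of Ramsey theory, the first assertion says that every red-blue coloring of the
edges of a complete graph on $Ct^{9/5+\epsilon}$ vertices contains a blue $K_t$ or a red
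$4$-chromatic graph with at most $m$ vertices. Thus a finite family of $4$-chromatic graphs can have
a polynomially smaller Ramsey number against $K_t$ than the triangle has.

Theorem \ref{three} does not determine the exponent of $f(m,3,n)$. It shows that, as $m$ grows,
this exponent ends up between $2/5$ and $4/9$. It also shows that (\ref{classical}) is not tight
for any larger value of $k$.

\begin{theo}
\label{general}
For every $k\geq 3$ and $\epsilon>0$ there are constants $m$ and $C$ such that every
$(m,k)$-colorable graph $G$ has at most $C\alpha(G)^{k-6/5+\epsilon}$ vertices. Moreover,
$$f(m,k,n)=O\big(n^{1-\frac{1}{k-6/5}+\epsilon}\big).$$
\end{theo}

Both theorems are proved in Section 2, and Section 3 discusses the questions that remain. We write
$N(v)$ for the neighborhood of a vertex $v$ and $N(I)$ for the set of vertices with a neighbor in
$I$. A {\em coloring} always means a proper vertex coloring with the colors $1,2,3$.

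\section{Proofs}

Let us first describe the idea. A set which contains a short odd cycle cannot avoid color $1$, and
this applies to every set that is somewhat larger than $\alpha(G)$. We use this fact to show that
slightly smaller sets cannot avoid color $1$ either, and repeat until we reach the size of a
neighborhood, which certainly can avoid it. The obstruction used in each round is a $5$-cycle whose
vertices are kept away from color $1$ by pendant neighbors. Odd cycles with pendant neighbors of
one color appear in Tutte's construction of triangle-free graphs of large chromatic number
\cite{De}.

We need two simple facts about independent sets. The first is standard (see \cite{EFRS, MS}).

\begin{lemma}
\label{odd}
Let $h\geq 2$. If a graph has $r\leq n$ vertices and no odd cycle of length less than $2h$, then it
has an independent set of size at least $r/(2n^{1/h})$.
\end{lemma}

\noindent {\bf Proof.}\, Take a vertex and let $B_i$ be the ball of radius $i$ around it. Since
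$|B_0|=1$ and $|B_h|\leq n$, there is an $i\leq h-1$ with $|B_{i+1}|\leq n^{1/h}|B_i|$. The ball
$B_i$ is bipartite, because an edge between two of its vertices at the same distance from the center
would give an odd cycle of length at most $2i+1$. Keep the larger side of $B_i$, delete $B_{i+1}$,
and repeat in the remaining graph. The vertices that we keep form an independent set of the required
size. \hfill $\Box$

\vspace{0.3cm}
The second fact says that in a suitably chosen subgraph all independent sets expand. That an
independent set with a small neighborhood helps to color a graph was observed and used by Blum
\cite{Bl}.

\begin{lemma}
\label{private}
Let $\theta\geq 1$ and let $G$ be a graph with $n$ vertices and independence number $\alpha$.
Suppose that $|V(G')|/\alpha(G')^{\theta}\leq n/\alpha^{\theta}$ for every non-empty induced
subgraph $G'$, and put $D=\lfloor n/\alpha\rfloor-1$. Then for every independent set $I$ there are
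pairwise disjoint sets $P(v)\subseteq N(v)$, $v\in I$, each of size $D$.
\end{lemma}

\noindent {\bf Proof.}\, Let $J\subseteq I$ and delete $J\cup N(J)$ from $G$. The remaining graph
has independence number at most $\alpha-|J|$, so it has at most
$n(1-|J|/\alpha)^{\theta}\leq n-|J|n/\alpha$ vertices. Hence $|N(J)|\geq D|J|$ for all
$J\subseteq I$, and the lemma follows from Hall's theorem applied to $D$ copies of each vertex of
$I$. \hfill $\Box$

\vspace{0.3cm}
Next we introduce a way to record what small subgraphs say about color $1$. Let $Y$ be a set of
vertices of a graph $G$ and let $R$ be a finite sequence of vertices, possibly with repetitions. We
say that the pair $(Y,R)$ is {\em $t$-refutable} if there is a set $F$ of at most $t$ vertices,
containing all vertices of $R$, such that $G[F]$ has no coloring in which
\begin{center}
every vertex of $R$ has color $1$, and no vertex of $Y\cap F$ has color $1$.
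\end{center}
We call $F$ a {\em witness}. The set $Y$ is {\em $t$-colorful} if $(Y,\emptyset)$ is $t$-refutable.
For example, a set containing an odd cycle of length at most $t$ is $t$-colorful. We write $Rx$ for
the sequence obtained by appending $x$ to $R$.

\begin{lemma}
\label{cut}
Let $s\geq 2$, $t\geq 4$ and let $R$ have length at most $3$. If the set
$X=\{x: (Y,Rx) \mbox{ is $t$-refutable}\}$ is $s$-colorful, then $(Y,R)$ is $2st$-refutable.
\end{lemma}

\noindent {\bf Proof.}\, Let $F_0$ be a witness for $(X,\emptyset)$, and for each $x\in X\cap F_0$
let $F_x$ be a witness for $(Y,Rx)$. Let $F$ consist of $F_0$, all the sets $F_x$ and the vertices
of $R$, so that $|F|\leq s+st+3\leq 2st$. Suppose that some coloring of $G[F]$ gives color $1$ to all
vertices of $R$ and to no vertex of $Y\cap F$. By the choice of $F_0$, it gives color $1$ to some
$x\in X\cap F_0$. Its restriction to $F_x$ then contradicts the choice of $F_x$. \hfill $\Box$

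\vspace{0.3cm}
\noindent {\bf Proof of Theorem \ref{three}.}\, We may assume that $\epsilon\leq 1/5$. Put
$$\theta=9/5+\epsilon,\qquad h=\lceil 20/\epsilon\rceil,\qquad j=\lceil 1/(5\epsilon)\rceil.$$
Define $s_0=2h$ and $s_{i+1}=144s_i^4$, and let $m=s_j+1$. Let $C$ be sufficiently large in terms of
$\epsilon$, and suppose for contradiction that some $(m,3)$-colorable graph $G$ has more than
$C\alpha(G)^{\theta}$ vertices. Passing to an induced subgraph which maximizes the ratio
$|V(G)|/\alpha(G)^{\theta}$, we may assume that Lemma \ref{private} applies to $G$. Let $n$,
$\alpha$ and $D$ be as in that lemma.

Since $G$ contains no $K_4$, the Erd\H{o}s--Szekeres bound gives
$n<\binom{\alpha+3}{3}\leq 4\alpha^3$. Together with $n>C\alpha^{\theta}$, this shows that $\alpha$
is as large as we wish when $C$ is large. In particular $n\leq\alpha^4$. Writing
$\lambda=2n^{1/h}$, we therefore have
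\begin{equation}
\label{parameters}
\lambda\leq\alpha^{\epsilon/2},\qquad D\geq\alpha^{4/5+\epsilon},\qquad n\leq 2\alpha D.
\end{equation}

Observe that no neighborhood $N(v)$ is $s_j$-colorful. Indeed, for any set $F$ of at most $s_j$
vertices, the graph $G[F\cup\{v\}]$ has a coloring, and after permuting the colors $v$ has color $1$.
Then no neighbor of $v$ has color $1$. In particular, no neighborhood contains an odd cycle of length
less than $2h$, and Lemma \ref{odd} gives the following property.
\begin{center}
$(*)$\quad Every subset $S$ of a neighborhood contains an independent set of size at least
$|S|/\lambda$.
\end{center}
On the other hand, a set with at least $\alpha^{1+\epsilon}$ vertices is $s_0$-colorful. Otherwise it
has no odd cycle of length less than $2h$, and by Lemma \ref{odd} it contains an independent set of
size at least $\alpha^{1+\epsilon}/\lambda>\alpha$. The main step is to lower this threshold.

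\begin{claim}
\label{step}
Let $s\geq 2h$ and $0<K\leq\alpha^{1+\epsilon}$. If every set with at least $K$ vertices is
$s$-colorful, then every set with at least $K\alpha^{-\epsilon}$ vertices is $144s^4$-colorful.
\end{claim}

To prove the claim, let $Y$ be a non-empty set which is not $144s^4$-colorful. We have to show that
$|Y|<K\alpha^{-\epsilon}$. Since $Y$ contains no odd cycle of length less than $2h$, it has an
independent subset $Y_0$ with $|Y_0|\geq|Y|/\lambda$.

For $0\leq i\leq 4$ put $t_i=9(2s)^{4-i}$. Call a sequence $R$ of $i$ vertices {\em bad} if $(Y,R)$
is $t_i$-refutable, and {\em good} otherwise. The empty sequence is good, because $t_0=144s^4$.
If $R$ is good and has length $i\leq 3$, then by Lemma \ref{cut} the set
$$X_R=\{x: Rx \mbox{ is bad}\}$$
is not $s$-colorful, and hence $|X_R|<K$. Classifying the bad triples by their shortest bad initial
segment, we see that the number of bad triples is at most
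\begin{equation}
\label{bad}
3Kn^2\leq 12\alpha^{3+\epsilon}D^2.
\end{equation}

We now associate with every $y\in Y_0$ a large family $T_y$ of triples. Apply Lemma \ref{private} to
$Y_0$ to obtain pairwise disjoint sets $P(y)\subseteq N(y)$ of size $D$. Fix $y\in Y_0$ and make the
following choices, all of which depend on $y$. In each of them the independent set is supplied by
$(*)$ and the disjoint sets by Lemma \ref{private}.
\begin{itemize}
\item[(i)] Choose an independent set $A\subseteq P(y)$ with $|A|\geq D/\lambda$, and pairwise
disjoint sets $Q_1(a)\subseteq N(a)$, $a\in A$, of size $D$.
\item[(ii)] For each $a\in A$ choose an independent set $B(a)\subseteq Q_1(a)$ with
$|B(a)|\geq D/\lambda$, and pairwise disjoint sets $Q_2(b)\subseteq N(b)$, $b\in B(a)$, of size $D$.
The sets $B(a)$ are disjoint. Let $W$ be their union, and for $b\in W$ let $a(b)$ be the vertex of
$A$ with $b\in B(a(b))$.
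\item[(iii)] For each $b\in W$ choose an independent set $Z(b)\subseteq N(b)\cap W$ with
$|Z(b)|\geq|N(b)\cap W|/\lambda$, and pairwise disjoint sets $Q_3(b,b')\subseteq N(b')$,
$b'\in Z(b)$, of size $D$.
\end{itemize}
Let $T_y$ be the union of the sets
$$Q_1(a(b))\times Q_2(b)\times Q_3(b,b'),\qquad b\in W,\ b'\in Z(b).$$
This union is disjoint. Indeed, for a triple $(x_1,x_2,x_3)$ in it, $x_1$ determines $a(b)$ by (i),
then $x_2$ determines $b$ by (ii), and finally $x_3$ determines $b'$ by (iii). By
(\ref{parameters}) we have $|W|\geq D^2/\lambda^2\geq 2\alpha$, so Tur\'an's theorem shows that
$G[W]$ has average degree at least $|W|/\alpha-1\geq|W|/(2\alpha)$. Consequently
$$|T_y|=D^3\sum_{b\in W}|Z(b)|\geq D^3\cdot\frac{|W|^2}{2\alpha\lambda}
\geq\frac{D^7}{2\lambda^5\alpha}.$$
Since $D^5\geq\alpha^{4+5\epsilon}\geq 48\lambda^5\alpha^{4+\epsilon}$, the estimate (\ref{bad})
implies that at least $D^7/(4\lambda^5\alpha)$ triples in $T_y$ are good.

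There are $n^3\leq 8\alpha^3D^3$ triples altogether. Hence some good triple $R=(x_1,x_2,x_3)$ belongs
to $T_y$ for all $y$ in a set $Y_1\subseteq Y_0$ of size
\begin{equation}
\label{popular}
|Y_1|\geq\frac{|Y_0|D^4}{32\lambda^5\alpha^4}.
\end{equation}
For $y\in Y_1$ let $b,b'$ be the vertices determined by $y$ and $R$, and put $a=a(b)$ and
$\phi(y)=a(b')$. Then
$$y,\ a,\ b,\ b',\ \phi(y),\ y$$
is a closed walk of length $5$ in $G$, in which $a$, $b$ and $b'$ are adjacent to $x_1$, $x_2$ and
$x_3$ respectively. Let $F_y$ be the set of vertices of this walk together with $x_1,x_2,x_3$, so that
$|F_y|\leq 8$. Consider any coloring of $G[F_y]$ in which $x_1,x_2,x_3$ have color $1$ and $y$ does
not. None of $y,a,b,b'$ has color $1$, while an odd closed walk receives all three colors. Therefore
$\phi(y)$ has color $1$.

Let $\Phi=\{\phi(y):y\in Y_1\}$. Since $\phi(y)\in P(y)$ and the sets $P(y)$ are disjoint,
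$|\Phi|=|Y_1|$. If $\phi(y)$ and $\phi(y')$ were adjacent, then $F_y\cup F_{y'}$ would be a witness
for $(Y,R)$ with at most $13\leq t_3$ vertices, although $R$ is good. So $\Phi$ is independent, and
$|N(\Phi)|\geq D|\Phi|$ by Lemma \ref{private}. Moreover, if $x$ is adjacent to $\phi(y)$, then
$F_y\cup\{x\}$ is a witness for $(Y,Rx)$ with at most $9=t_4$ vertices. Thus
$N(\Phi)\subseteq X_R$, and we obtain $D|Y_1|<K$. Combining this with (\ref{popular}) and
(\ref{parameters}) gives
$$|Y|\leq\lambda|Y_0|<\frac{32\lambda^6\alpha^4}{D^5}\,K\leq 32\alpha^{-2\epsilon}K
\leq K\alpha^{-\epsilon},$$
which proves the claim.

Applying Claim \ref{step} $j$ times, we find that every set with at least
$\alpha^{1+\epsilon-j\epsilon}$ vertices is $s_j$-colorful. By the choice of $j$ this number is at
most $\alpha^{4/5+\epsilon}\leq D$. But Lemma \ref{private}, applied to a single vertex, shows that
every neighborhood has at least $D$ vertices, and we have seen that no neighborhood is
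$s_j$-colorful. This contradiction proves the first assertion of the theorem.

For the second assertion, note that the first one holds for all induced subgraphs of an
$(m,3)$-colorable graph. Hence any $r$ vertices contain an independent set of size at least
$(r/C)^{1/\theta}$. By repeatedly removing such sets we can cover half of any $r$ vertices with
$O(r^{1-1/\theta})$ independent sets. Summing a geometric series, we cover all $n$ vertices with
$O(n^{1-1/\theta})$ independent sets. Since $1-1/\theta\leq 4/9+\epsilon$, this completes the proof.
\hfill $\Box$

\vspace{0.3cm}
\noindent {\bf Proof of Theorem \ref{general}.}\, We use Wigderson's induction on $k$, starting from
Theorem \ref{three}. Let $k>3$, put $\theta_k=k-6/5+\epsilon$, and let $m'$ and $C'\geq 1$ be the
constants for $k-1$. Suppose that $G$ is $(m'+1,k)$-colorable. Any $m'$ neighbors of a vertex $v$
span a $(k-1)$-colorable subgraph, since together with $v$ they span a $k$-colorable one. By the
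induction hypothesis, the maximum degree of $G$ satisfies $\Delta\leq C'\alpha(G)^{\theta_k-1}$.
Therefore $G$ has at most $(\Delta+1)\alpha(G)\leq 2C'\alpha(G)^{\theta_k}$ vertices. Removing
independent sets as in the previous proof gives $f(m'+1,k,n)=O(n^{1-1/\theta_k})$, and
$1/\theta_k\geq 1/(k-6/5)-\epsilon$. \hfill $\Box$

\section{Concluding remarks}
\begin{itemize}
\item
The main open question is where between $2/5$ and $4/9$ the limiting exponent of $f(m,3,n)$ lies.
The sparsest $4$-critical graphs contain triangles or $4$-cycles, since Postle \cite{Po} proved that
those of girth five have edge density bounded away from $5/3$. To approach (\ref{lower}) one would
therefore like to replace our $5$-cycles by shorter cycles. Triangles need not be present. Whether
$4$-cycles must be present once the independence number is slightly above $\sqrt n$ is the old
problem of Erd\H{o}s asking if $r(C_4,K_t)\leq t^{2-c}$ for some $c>0$ (see \cite{CG}).

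\item
In each of the $O(1/\epsilon)$ rounds of the proof the size of a witness is raised to roughly the
fourth power, so our value of $m$ is doubly exponential in $1/\epsilon$. In the classical bound
(\ref{classical}) with $k=3$, one can take $m=O(1/\epsilon)$. It would be interesting to know whether
a polynomial dependence suffices in Theorem \ref{three}.

\item
Let $\theta(k)$ be the infimum of all $\theta$ such that, for some $m$, every $(m,k)$-colorable graph
$G$ has $O(\alpha(G)^{\theta})$ vertices. A $(k+1)$-critical graph has minimum degree at least $k$,
so random graphs show that $\theta(k)\geq k/2$. Theorem \ref{general} gives $\theta(k)\leq k-6/5$.
By the recent theorem of Brada\v{c} \cite{Br} that $r(K_s,K_t)=t^{s-1+o(1)}$, excluding only
$K_{k+1}$ gives the exponent $k$ and no less. We conjecture that $\theta(k)\leq(1-c)k$ for an
absolute constant $c>0$.

\item
The $4$-chromatic subgraph produced by our argument depends on the host graph, partly because
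different witnesses may overlap. Is there a single $4$-chromatic graph $H$ with
$r(H,K_t)\leq t^{2-c}$ for some $c>0$ and all large $t$?
\end{itemize}

\end{document}
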